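\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathcal R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[]{Dirichlet eigenvalue sums on triangles: the sharp normalization between diameter and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among triangles of area $A$ and diameter $D$, the equilateral triangle is shown to minimize $(\lambda_1+\dots+\lambda_n)A^\theta D^{2-2\theta}$ for every $n\geq1$ if and only if $\theta\leq 1-3^{10}/(16000\pi^2)\simeq0.626$. The case $\theta=0$ is a theorem of Laugesen and Siudeja.

Under area normalization, the equilateral triangle is proved to be minimal up to a factor $1-1/(2n)$.
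\end{abstract}

\maketitle

\section{\bf Results and questions}

This paper determines how far diameter can be replaced by area in the sharp lower bound for eigenvalue sums on triangles. Let $\lambda_1<\lambda_2\leq\cdots$ be the Dirichlet eigenvalues of the Laplacian on a triangle of area $A$, perimeter $L$ and diameter $D$, and put
\[
\Lambda_n=\lambda_1+\dots+\lambda_n .
\]
Laugesen and Siudeja \cite{LS} proved that $\Lambda_nD^2$ is minimal for the equilateral triangle, for every $n$. They also observed that $\Lambda_2A$ is not. Between these two functionals lies the family $\Lambda_nA^\theta D^{2-2\theta}$. Since $A/D^2$ is largest for the equilateral triangle, minimality becomes a stronger assertion as $\theta$ grows. We find the exact threshold.

\begin{theorem}\label{th:main}
Let
\[
\theta_*=1-\frac{3^{10}}{16000\,\pi^2}=0.62606\ldots .
\]
If $T$ is a triangle, $E$ is an equilateral triangle and $\theta\leq\theta_*$, then
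\[
\Lambda_nA^\theta D^{2-2\theta}\Big|_T\geq\Lambda_nA^\theta D^{2-2\theta}\Big|_E\qquad\text{for every }n\geq1,
\]
with equality only when $T$ is equilateral. For each $\theta>\theta_*$ the inequality fails for $n=2$ and some $T$.
\end{theorem}

Thus for triangles of equal diameter, the bound $\Lambda_n(T)\geq\Lambda_n(E)$ of \cite{LS} improves by the factor $(A(E)/A(T))^{\theta_*}$, and no larger power is possible. Perimeter has the same threshold.

\begin{corollary}\label{co:perimeter}
Let $\theta\geq0$. The equilateral triangle minimizes $\Lambda_nL^{2\theta}D^{2-2\theta}$ for every $n$ if and only if $\theta\leq\theta_*$. In particular it minimizes $\Lambda_nLD$.
\end{corollary}

At the endpoint $\theta=1$, minimality can fail only slightly.

\begin{theorem}\label{th:area}
For every triangle $T$ and every $n\geq1$,
\[
\Lambda_nA\Big|_T\geq\Big(1-\frac1{2n}\Big)\Lambda_nA\Big|_E .
\]
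\end{theorem}

Let $\theta_n$ be the largest $\theta$ for which the equilateral triangle minimizes $\Lambda_nA^\theta D^{2-2\theta}$. Theorem~\ref{th:main} says that $\min_n\theta_n=\theta_2=\theta_*$.

\begin{corollary}\label{co:large}
One has $\theta_n\geq1-2/\sqrt n$ for all $n$, and $\theta_n\leq1-2/(3n)$ for infinitely many $n$.
\end{corollary}

We do not determine $\theta_n$ for $n\geq3$. It would be interesting to know the true size of $1-\theta_n$, and whether $\theta_3=1$, as the plots for isosceles triangles in \cite{LS} suggest.

No eigenvalue of a triangle is approximated numerically in this paper. The decimals in the proofs come from explicit formulas and can be checked with a calculator.

\section{\bf Literature and related results}

P\'olya and Szeg\H{o} \cite{PS} proved that $\lambda_1A$ is minimal for the equilateral triangle, which settles $n=1$. Endo, Liu and Mariano \cite{ELM} recently added a sharp perimeter term to that inequality. Lu and Rowlett \cite{LR} proved, with computer assistance, that $(\lambda_2-\lambda_1)D^2$ is minimal for the equilateral triangle. By writing $\Lambda_2=2\lambda_1+(\lambda_2-\lambda_1)$ one can deduce from these results that $\theta_2\geq3/5$. We do not use the gap theorem, but the integrals that determine $\theta_*$ already appear in \cite{LR}. For general $n$ we know of no earlier result with $\theta>0$. The Neumann analogue of the case $\theta=0$ is treated in \cite{LPS}.

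Lower bounds for eigenvalue sums of polygons with a boundary correction were found by Kova\v{r}\'{\i}k, Vugalter and Weidl \cite{KVW}. Larson \cite{La} studied asymptotically optimal convex shapes for Riesz means, and Frank and Larson \cite[\S6.1]{FL} obtained three-term asymptotics on polygons. Here we need a bound that is accurate to a few percent already for small $n$.

Several of our tools are borrowed. The concavity argument in Section~\ref{sec:proof} is a form of the Method of the Unknown Trial Function of \cite{LS}, and the comparison with right triangles in Section~\ref{sec:two} also comes from that paper. The majorants in Section~\ref{sec:riesz} are of Beurling--Selberg type; see \cite{V}. Lemma~\ref{le:trace} is a version of the familiar principle that the wave trace is explicit up to the length of the shortest closed orbit; see \cite{MR} for the corresponding question about heat traces. Section~\ref{sec:local} uses the standard Schur complement estimate.

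\section{\bf Proof of Theorem~\ref{th:main}: concavity on the disk of triangles}\label{sec:proof}

Identify the plane with $\mathbb C$. From now on $E$ has vertices $0$, $\frac{4\pi}3e^{i\pi/3}$, $\frac{4\pi}3e^{2\pi i/3}$. Its eigenvalues $e_j$ are the integers $3,7,7,12,13,13,\ldots$ (Appendix~\ref{app}). Put
\[
\kappa=1-\theta_*=0.373932\ldots .
\]
The proof has four steps.

\medskip
\noindent Step 1 --- A concave function.

For $z=re^{i\psi}$ with $r<1$, consider the Dirichlet operator
\[
H_z=-\Delta+rV_\psi,\qquad V_\psi=\cos\psi\,(\partial_y^2-\partial_x^2)-2\sin\psi\,\partial_x\partial_y,
\]
on $E$. Its coefficient matrix $C$ has eigenvalues $1\pm r$, and $H_z$ is unitarily equivalent to the Laplacian on $C^{-1/2}E$. Let $T_z$ be that triangle, rescaled to have the area of $E$. Its squared side lengths are those of $E$ multiplied by
\begin{equation}\label{eq:sides}
\frac{1-r\cos(\psi-2\pi j/3)}{\sqrt{1-r^2}},\qquad j=0,1,2.
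\end{equation}
Every triangle is similar to some $T_z$ with $0\leq\psi\leq\pi/3$. In this sector,
\[
\rho:=\frac{D(T_z)^2}{D(E)^2}=\frac{1+\xi}{\sqrt{1-r^2}}\geq\rho_0(r):=\frac{1+r/2}{\sqrt{1-r^2}},\qquad \xi=\xi(z)=\Re(ze^{-i\pi/3}).
\]
The function $\rho_0$ is increasing, and $\rho=\rho_0$ when $\psi=0$. Define
\[
f_n(z)=\frac{\Lambda_n(H_z)}{\Lambda_n(E)}=\sqrt{1-r^2}\,\frac{\Lambda_n(T_z)}{\Lambda_n(E)} .
\]
The sum $\Lambda_n(H_z)$ is the minimum of the total energy of $n$ orthonormal functions in $H^1_0(E)$, and this energy is affine in $z$. Hence $f_n$ is \emph{concave} on the unit disk, with $f_n(0)=1$. We must prove for $z\neq0$ that $\Lambda_n(T_z)\rho^\kappa>\Lambda_n(E)$, or equivalently that
\begin{equation}\label{eq:goal}
f_n(z)>\tau(z):=\sqrt{1-r^2}\,\rho^{-\kappa}.
\end{equation}

\medskip
\noindent Step 2 --- All but ten values of $n$.

Concavity turns an approximate bound at fixed area into a sharp bound involving the diameter.

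\begin{lemma}\label{le:upgrade}
Let $0<m\leq1/2$. If $\Lambda_n(T_z)\geq\sqrt{1-m^2}\,\Lambda_n(E)$ for all $z$, then $\Lambda_n(T_z)\rho^{2m}>\Lambda_n(E)$ for all $z\neq0$.
\end{lemma}

\begin{proof}
We have $f_n\geq1-m^2$ on the circle $r=m$. By concavity, for $0<r\leq m$,
\[
f_n\geq1-mr\geq(1-r/2)^{2m}>\Big(\frac{1-r^2}{1+r/2}\Big)^{2m}\geq\sqrt{1-r^2}\,\rho_0(r)^{-2m}.
\]
Taking $r=m$ shows that $\sqrt{1-m^2}\,\rho_0(m)^{2m}>1$, which handles $r\geq m$.
\end{proof}

Let $X=\{2,3,4,5,7,8,9,11,12,13\}$. The next proposition is proved in Section~\ref{sec:sums}, together with Theorem~\ref{th:area}.

\begin{proposition}\label{pr:area} \

\noindent{\rm(i)} If $n\notin X$ then $\Lambda_n(T_z)\geq0.9824\,\Lambda_n(E)$.

\noindent{\rm(ii)} If $n\in X$ and $\rho\leq3.6$ then $\Lambda_n(T_z)\geq B_n$, with $B_n$ as in Table~\ref{ta:main}.

\noindent{\rm(iii)} If $r=5/13$ then $\Lambda_4(T_z)\geq27.42$, $\Lambda_5(T_z)\geq40.32$ and $\Lambda_7(T_z)\geq72.16$.
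\end{proposition}

\begin{table}[ht]
\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|cccccccccc}
$n$&2&3&4&5&7&8&9&11&12&13\\ \hline
$\Lambda_n(E)$&10&17&29&42&74&93&114&162&190&218\\
$B_n$&8.33&16.43&26.80&39.35&70.82&89.65&110.51&158.25&185.09&213.89\\
$r_0$&&.04&.075&.06&.04&.04&.04&.015&.02&.015\\
$r_1$&&1/4&5/13&5/13&5/13&1/4&1/4&1/4&1/4&1/4\\
$r_1-d_1\leq$&&.068&.149&.106&.067&.079&.055&.027&.037&.012
\end{tabular}
\smallskip
\caption{Data for the exceptional values of $n$.}\label{ta:main}
\end{table}

Since $\sqrt{1-\kappa^2/4}<0.9824$, part (i) and Lemma~\ref{le:upgrade} prove \eqref{eq:goal} for $n\notin X$. Since $3.6^\kappa>4/3$, Theorem~\ref{th:area} proves it for $n\in X$ when $\rho>3.6$.

\medskip
\noindent Step 3 --- The exceptional values other than $n=2$.

We replace $\tau$ by the parabola
\[
p(r)=1-\tfrac12\kappa r-0.6r^2 .
\]

\begin{lemma}\label{le:chord} \

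\noindent{\rm(i)} $\tau(z)\leq\sqrt{1-r^2}\,\rho_0(r)^{-\kappa}<p(r)$ for $0<r<1$.

\noindent{\rm(ii)} Suppose that $f_n(r_je^{i\psi})\geq p(r_j)+0.6d_j^2$ for $j=0,1$, where $0<r_1-r_0\leq d_0+d_1$. Then $f_n(re^{i\psi})\geq p(r)$ for $r_0\leq r\leq r_1$.
\end{lemma}

\begin{proof}
(i) Taylor's theorem gives
\begin{align*}
(1-r^2)^{(1+\kappa)/2}&\leq1-0.6869r^2-0.1075r^4,\\
(1+r/2)^{-\kappa}&\leq1-\tfrac12\kappa r+0.0643r^2-0.0254r^3+0.0108r^4 .
\end{align*}
The product is at most
\[
1-\tfrac12\kappa r-0.6226r^2+r^2(0.1031r-0.1408r^2+0.0376r^3),
\]
and the cubic in parentheses is less than $0.022$ on $[0,1]$.

(ii) At $r=(1-t)r_0+tr_1$, concavity yields
\[
\frac{f_n-p}{0.6}\geq(1-t)d_0^2+td_1^2-t(1-t)(r_1-r_0)^2\geq\big((1-t)d_0-td_1\big)^2.\qedhere
\]
\end{proof}

Section~\ref{sec:local} proves the following estimate for nearly equilateral triangles.

\begin{proposition}\label{pr:local}
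For $n\in X\setminus\{2\}$ and $r_0$ as in Table~\ref{ta:main}, one has $f_n\geq1-\kappa r_0/2$ on the circle $r=r_0$.
\end{proposition}

So in Lemma~\ref{le:chord}(ii) we may take $d=0$ at the origin and $d_0=r_0$ at radius $r_0$. On the circle of radius $r_1$ we have $\rho<3.6$, and Proposition~\ref{pr:area} gives a lower bound for $f_n$ there; use part (iii) for $n=4,5,7$ and part (ii) otherwise. Write this bound as $p(r_1)+0.6d_1^2$. The last row of Table~\ref{ta:main} shows that $r_1-d_1\leq2r_0$. Two applications of Lemma~\ref{le:chord}(ii) therefore give $f_n\geq p>\tau$ for $0<r\leq r_1$.

In each case one also has $\sqrt{1-r_1^2}\,B_n/\Lambda_n(E)\geq p(r_1)$. Hence $B_n\rho_0(r_1)^\kappa>\Lambda_n(E)$ by Lemma~\ref{le:chord}(i). This proves \eqref{eq:goal} in the remaining region, where $r\geq r_1$ and $\rho\leq3.6$.

\medskip
\noindent Step 4 --- The critical case $n=2$.

The proof of the inequality is completed in Section~\ref{sec:two}, where we establish:

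\begin{proposition}\label{pr:two}
$f_2(z)>\tau(z)$ for $z\neq0$.
\end{proposition}

For sharpness, take the eigenfunctions $u_1$ and $u_+$ of Appendix~\ref{app} as trial functions for $H_s$, with $s>0$. By Lemma~\ref{le:matrix} and \eqref{eq:split} they give $f_2(s)\leq1-\kappa s/2$. On the other hand, if the equilateral triangle minimizes $\Lambda_nA^\theta D^{2-2\theta}$ then
\begin{equation}\label{eq:necessary}
f_n(s)\geq\sqrt{1-s^2}\,\rho_0(s)^{\theta-1}=1-\tfrac12(1-\theta)s+O(s^2).
\end{equation}
For $n=2$ this forces $\theta\leq\theta_*$. \qed

\begin{proof}[Proof of Corollary~\ref{co:perimeter}]
Sufficiency follows from the isoperimetric inequality $L(T_z)\geq L(E)$. By \eqref{eq:sides}, $L(T_s)=L(E)+O(s^2)$, so the proof of necessity is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:large}]
For $n\geq4$, the lower bound follows from Theorem~\ref{th:area} and Lemma~\ref{le:upgrade} with $m=1/\sqrt n$. For smaller $n$ it follows from Theorem~\ref{th:main}.

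For the upper bound, take the eigenfunction in \eqref{eq:family}, with eigenvalue $\lambda$, together with all the basis eigenfunctions of smaller eigenvalue. If there are $n$ functions in all, then $f_n(s)\leq1-sv_m/(n\lambda)$. Since $v_m/\lambda\to27/(8\pi^2)>1/3$ as $m\to\infty$, the claim follows from \eqref{eq:necessary}.
\end{proof}

\section{\bf Band-limited majorants: a three-term bound on Riesz means}\label{sec:riesz}

Let $T=T_z$ have angles $\alpha_i$, and let $R$ be the radius of the smallest disk containing it. Put
\[
a=\frac A{4\pi}=\frac\pi{3\sqrt3},\qquad b=\frac L{4\pi},\qquad c=\sum_{i=1}^3\frac{\pi^2-\alpha_i^2}{24\pi\alpha_i},\qquad h_0=\frac{\pi R}A .
\]
For the equilateral triangle, $b=h_0=1$. Our aim is an upper bound on
\[
\RR_T(\lambda)=\sum_j(\lambda-\lambda_j)_+ .
\]

\begin{lemma}\label{le:trace}
If $F$ is an even entire function of exponential type at most $2\pi/h_0$, and $F(k)=O(k^{-4})$ as $k\to+\infty$, then
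\[
\sum_jF\big(\sqrt{\lambda_j}\big)=\int_0^\infty(2ak-b)F(k)\,dk+cF(0).
\]
\end{lemma}

\begin{proof}
Write $\ell=2\pi/h_0=2A/R$ and fix $0<\ell'<\ell$. It is known \cite{BS} that
\begin{equation}\label{eq:heat}
\sum_je^{-t\lambda_j}=\frac A{4\pi t}-\frac L{8\sqrt{\pi t}}+c+o(1)\qquad\text{as }t\to0 .
\end{equation}
We first show that the remainder is $O(e^{-\ell'^2/4t})$.

Let $\omega$ be a standard planar Brownian bridge on $[0,1]$, and let $\beta_i$ be the barycentric coordinates of $T$. The heat kernel at $(x,x)$ is $(4\pi t)^{-1}$ times the probability that $x+\sqrt{2t}\,\omega$ stays in $T$. That event means $\beta_i(x)>\sqrt{2t}\,\sigma_i$ for each $i$, where $\sigma_i=\max_s(-\nabla\beta_i\cdot\omega(s))$. Integrating in $x$ gives
\begin{equation}\label{eq:bridge}
\sum_je^{-t\lambda_j}=\frac A{4\pi t}\,\mathbb E\big(1-\sqrt{2t}\,\sigma\big)_+^2,\qquad\sigma=\sigma_1+\sigma_2+\sigma_3 .
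\end{equation}
Here $\sigma$ is the supremum over $(s_1,s_2,s_3)$ of the centered Gaussian variables $\int_0^1\phi\cdot d\omega$, where $\phi(s)=-\sum_{i:\,s_i>s}\nabla\beta_i$. Because $\sum_i\nabla\beta_i=0$, the values of $\phi$ are vertices of a triangle with sides $|\nabla\beta_i|$. This triangle is congruent to $T/(2A)$. Hence the variance $\int_0^1|\phi-\int_0^1\phi|^2$ is at most $(R/2A)^2=\ell^{-2}$. The Borell--TIS inequality \cite[Theorem 2.1.1]{AT} now gives
\[
\mathbb P(\sigma>\mathbb E\sigma+u)\leq e^{-\ell^2u^2/2},\qquad u>0 .
\]
So dropping the subscript $+$ changes \eqref{eq:bridge} by $O(e^{-\ell'^2/4t})$. What remains is a combination of $t^{-1}$, $t^{-1/2}$ and $1$, which must be the one in \eqref{eq:heat}.

Next define the measure $\mu=\sum_j\delta_{\sqrt{\lambda_j}}-(2ak-b)\,dk-c\delta_0$ on $[0,\infty)$. Since $|\mu|([0,k])=O(1+k^2)$, the distribution $\int\cos(uk)\,d\mu(k)$ is the fourth derivative of an even continuous function $W(u)$ of polynomial growth. The function
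\[
\Theta(t)=(4\pi t)^{-1/2}\int_{\mathbb R}W(u)e^{-u^2/4t}\,du
\]
satisfies $\Theta''(t)=\int e^{-tk^2}d\mu=O(e^{-\ell'^2/4t})$. After subtracting an even quadratic from $W$, we may assume $\Theta(t)=O(e^{-\ell'^2/4t})$. It follows that
\[
\zeta\mapsto\int_0^{\ell'}W(u)e^{\zeta(\ell'^2-u^2)}\,du
\]
is bounded on the positive axis. This function is entire, of exponential type, and bounded for $\Re\zeta\leq0$. By Phragm\'en--Lindel\"of it is constant, and the constant is $0$ (let $\zeta\to-\infty$). As $\ell'<\ell$ was arbitrary, $W=0$ on $(-\ell,\ell)$.

Thus $\int\chi\,d\mu=0$ for every even Schwartz function $\chi$ whose Fourier transform is supported in $(-\ell,\ell)$. Fix such a $\chi$ with $\chi(0)=1$. By Paley--Wiener, $F((1-\varepsilon)k)\chi(\varepsilon k)$ is another such function. Let $\varepsilon\to0$ and use dominated convergence.
\end{proof}

For an integer $J\geq3$, put $\varepsilon_J=0$ if $J$ is odd and $\varepsilon_J=16/\big(3\pi^2J(J^2-1)\big)$ if $J$ is even.

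\begin{lemma}\label{le:majorant}
Let $\lambda=(J^2-1)/4$. There is an even entire function $F$ of exponential type at most $2\pi$ such that $F(k)\geq(\lambda-k^2)_+$ and $F(k)=O(k^{-4})$ on the real line, and
\[
\int_0^\infty F\,dk=\frac{J\lambda}3,\qquad\int_0^\infty kF\,dk\leq\frac{\lambda^2}4+\frac\lambda{12}+\frac1{240},\qquad F(0)\leq(1+\varepsilon_J)\lambda .
\]
\end{lemma}

\begin{proof}
Let $\nu$ run over $\frac{J-1}2+\Z$ and define
\[
F(k)=\frac{\cos^2\pi(k-J/2)}{\pi^2}\Big(J+(\lambda-k^2)\sum_{|\nu|<J/2}\frac1{(k-\nu)^2}\Big).
\]
Since $\sum_\nu(k-\nu)^{-2}=\pi^2/\cos^2\pi(k-J/2)$, we also have
\begin{equation}\label{eq:inside}
F(k)-(\lambda-k^2)=\frac{\cos^2\pi(k-J/2)}{\pi^2}\Big(J-(\lambda-k^2)\sum_{|\nu|>J/2}\frac1{(k-\nu)^2}\Big).
\end{equation}
For $k^2\leq\lambda$, convexity bounds the last sum by $\int_{|x|>J/2}(k-x)^{-2}dx=J/(J^2/4-k^2)$. So \eqref{eq:inside} is nonnegative there.

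For $k^2>\lambda$ we need $\sum_{|\nu|<J/2}(k-\nu)^{-2}\leq J/(k^2-\lambda)$. On expanding in powers of $1/k$, it suffices that
\[
(2j+1)\sum_{|\nu|<J/2}\nu^{2j}\leq J\lambda^j,\qquad j\geq0 .
\]
This is clear for $J=0,1$. The passage from $J$ to $J+2$ requires
\[
(2j+1)x^j\leq(x+\tfrac12)(x+1)^j-(x-\tfrac12)(x-1)^j,\qquad x=\tfrac{J+1}2,
\]
which follows from the binomial theorem. Equality holds for $j=0,1$, and so $F=O(k^{-4})$.

The functions $F$ and $k^2F$ are integrable and of type at most $2\pi$. By Poisson summation their integrals over $\mathbb R$ equal their sums over the points $\nu$, where $F(\nu)=(\lambda-\nu^2)_+$. This gives $\int_0^\infty F=J\lambda/3$ and $\int_0^\infty k^2F=J\lambda(2\lambda+1)/30$. Using $k\leq(\lambda+k^2)/(2\sqrt\lambda)$ and $J\sqrt\lambda\leq2\lambda+\frac14$, we find
\[
\int_0^\infty k\big(F-(\lambda-k^2)_+\big)dk\leq\frac{J\sqrt\lambda\,(12\lambda+1)}{60}-\frac{2\lambda^2}5\leq\frac\lambda{12}+\frac1{240}.
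\]

Finally, $F(0)=\lambda$ for odd $J$. For even $J$, note that $\nu^{-2}\geq g(\nu-\frac12)-g(\nu+\frac12)$, where $g(x)=x/(x^2+\frac1{12})$. Hence \eqref{eq:inside} gives $\pi^2(F(0)-\lambda)\leq J-2\lambda g(J/2)\leq4/(3J)$.
\end{proof}

\begin{lemma}\label{le:geometry}
With $q=(1-r^2)^{-1/2}$, one has
\[
c\leq\frac{\sqrt3\,\pi}{16}b^2,\qquad b^2\leq h_0^2\leq\rho,\qquad h_0^2\leq2q-1\leq3b^2-2 .
\]
\end{lemma}

\begin{proof}
Let $S^2$ be the sum of the squared side lengths. By \eqref{eq:sides} and the definitions,
\[
S^2=4\sqrt3Aq,\quad L^2=12\sqrt3Ab^2,\quad9R^2=4\sqrt3Ah_0^2,\quad3D^2=4\sqrt3A\rho .
\]
The first claim follows from $\sum_i\cot(\alpha_i/2)=L^2/(4A)$ and
\[
\frac1\alpha-\frac12\cot\frac\alpha2=\sum_{j\geq1}\frac{2\alpha}{4\pi^2j^2-\alpha^2}\leq\frac\alpha{\pi^2},\qquad0<\alpha<\pi .
\]
The second consists of the classical inequalities $L\leq3\sqrt3R$ and $\sqrt3R\leq D$. The bound $2q-1\leq3b^2-2$ is the Finsler--Hadwiger inequality $L^2\geq2S^2+4\sqrt3A$.

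It remains to prove $9R^2+4\sqrt3A\leq2S^2$. If $T$ is not acute, and $w$ is its shortest altitude, then $R=D/2$ and $S^2\geq\frac32D^2+2w^2$. So the difference of the two sides is at least $(\frac{\sqrt3}2D-2w)^2$.

If $T$ is acute then $R$ is the circumradius, $S^2=8R^2(1+\prod\cos\alpha_i)$ and $A=2R^2\prod\sin\alpha_i$. Let $\alpha_3$ be the largest angle, $u=\cos\alpha_3\in(0,\frac12]$ and $x=\cos(\alpha_1-\alpha_2)$. The claim becomes
\[
4\sqrt{3(1-u^2)}\,(x+u)\leq7+8u(x-u).
\]
The left side grows faster in $x$, so we may take $x=1$. Then the difference of the squares is $(1-2u)^2(1+20u+28u^2)\geq0$.
\end{proof}

Put
\[
\eta_J=\frac a6\Big(1+\frac1{5(J^2-1)}\Big),\qquad\gamma_J=\frac{\sqrt3\,\pi}{16}(1+\varepsilon_J).
\]
Let $J\geq3$ and $h\geq h_0$. Applying Lemma~\ref{le:trace} to $h^2F(k/h)$, with $F$ from Lemma~\ref{le:majorant}, we obtain
\begin{equation}\label{eq:riesz}
\frac{\RR_T(\lambda)}\lambda\leq\frac a2\lambda+\eta_Jh^2-\frac{Jh}3b+\gamma_Jb^2\qquad\text{for }\lambda=\frac{(J^2-1)h^2}4 .
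\end{equation}
The right side decreases in $b$ on $[0,h]$. Since $b\leq h_0\leq h$, we may replace $b$ in \eqref{eq:riesz} by any positive lower bound.

\begin{proposition}\label{pr:riesz}
Let $K\geq2.7$. If $\rho\leq K^2/2$, or if $K\geq3.71$, then
\begin{equation}\label{eq:uniform}
\RR_T(K^2)\leq\frac a2K^4-\frac23K^3+0.453K^2 .
\end{equation}
If $\rho>K^2/2$ then $\RR_T(K^2)\leq0.1553K^4$.
\end{proposition}

\begin{proof}
Suppose first that $\rho\leq K^2/2$, so that $2h_0^2\leq K^2$. Let $J\geq3$ be the largest integer with $h:=2K/\sqrt{J^2-1}\geq h_0$. Write $h=mx$, where $m^2=J(J+2)/(J^2-1)$. Maximality of $J$ says that $x<h_0$. Lemma~\ref{le:geometry} gives $b\geq1$ and $b^2\geq(x^2+2)/3$, and hence $b\geq1+y/3$ with $y=(x-1)_+$. By \eqref{eq:riesz} it suffices to show that
\[
\Phi:=\alpha x^2-\beta x-\frac{mJ}9xy+\gamma_J\Big(1+\frac y3\Big)^2\leq0.453,
\]
where $\alpha=\eta_Jm^2$ and $\beta=\frac m3(J-\sqrt{J^2-1})<\alpha$.

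If $J=3$ then $x=2K/\sqrt{15}$, so $y\geq0.39$ and
\[
\Phi\leq0.4555+0.0794y-0.2249y^2<0.453 .
\]
If $J\geq4$ then $\alpha\leq0.1634$, $\gamma_J\leq0.3432$ and $mJ/9\geq0.56$. So for $x=1+y$ the coefficients of $y$ and $y^2$ in $\Phi$ are negative. Thus $\Phi\leq\alpha-\beta+\gamma_J$, and the same is true for $x\leq1$ by convexity. This last quantity is $0.45297\ldots$ for $J=4$ and is less than $0.448$ for $J=5$. For $J\geq6$ it is at most
\[
0.1014\Big(1+\frac{2.23}J\Big)-\frac1{6J}+0.341<0.453 .
\]

Now suppose that $\rho>K^2/2$. We use Berezin's argument \cite{B} in the strip $0<y<w$, where $w=2A/D$ and the longest side of $T$ lies on the $x$-axis. Note that $\pi^2/w^2=3\rho/4$. Expand the eigenfunctions of $T$, extended by zero, in the strip modes $(\pi w)^{-1/2}e^{ikx}\sin(j\pi y/w)$. Each mode has squared norm $D/(4\pi)=\sqrt\rho/3$ on $T$. The inequalities of Jensen and Bessel give
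\[
\RR_T(K^2)\leq\frac{\sqrt\rho}3\sum_{j\geq1}\int_{\mathbb R}\Big(K^2-k^2-\frac34\rho j^2\Big)_+dk=\frac49\sqrt\rho\,\Big(K^2-\frac34\rho\Big)_+^{3/2}.
\]
This expression is nonincreasing for $\rho\geq K^2/2$, and so is at most $0.1553K^4$. For $K\geq3.71$, that bound implies \eqref{eq:uniform}.
\end{proof}

\section{\bf Sums at fixed area: proof of Theorem~\ref{th:area} and Proposition~\ref{pr:area}}\label{sec:sums}

For every $\lambda$ we have
\begin{equation}\label{eq:legendre}
\Lambda_n(T)\geq n\lambda-\RR_T(\lambda),
\end{equation}
with equality at $\lambda=\lambda_n$. Define
\[
G(x)=\max_{K>0}\Big(xK^2+\frac23K^3-\frac a2K^4\Big),\qquad x>0 .
\]
The maximum occurs at $K=(1+\sqrt{1+4ax})/(2a)$. The substitution $K=\sqrt x\,k$ shows that $G(x)/x^2$ is decreasing. For $x\geq5.5$ the maximizing $K$ exceeds $3.71$, so Proposition~\ref{pr:riesz} yields
\[
\Lambda_n(T_z)\geq G(n-0.453),\qquad n\geq6 .
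\]

\medskip
\noindent\emph{The case $n\geq29$.} Let $\Gamma=\Z+\Z e^{i\pi/3}$. The spectrum of $E$ consists of the values $|k|^2$ at the points of $\Gamma$ in one open sector of angle $\pi/3$. Therefore
\[
6\RR_E(K^2)=\sum_{k\in\Gamma}(K^2-|k|^2)_+-3\sum_{j\in\Z}(K^2-j^2)_++2K^2 .
\]
With $x=\lfloor K\rfloor+\frac12$, the second sum is $2xK^2-\frac23x^3+\frac x6\leq\frac43K^3+\frac16(K+\frac12)$. By Poisson summation the first sum is
\[
\frac2{\sqrt3}\Big(\frac\pi2K^4+\sum_{v\in\Gamma^*\setminus\{0\}}\frac{K^2J_2(2\pi K|v|)}{\pi|v|^2}\Big),
\]
where the dual lattice $\Gamma^*$ is a rotated copy of $(2/\sqrt3)\Gamma$. The Bessel function satisfies $J_2(t)^2\leq2/(\pi\sqrt{t^2-4})$ for $t>2$ \cite[\S13.74]{W}, so $|J_2(t)|\leq0.8/\sqrt t$ for $t\geq50$. Also
\[
\sum_{k\in\Gamma\setminus\{0\}}|k|^{-5/2}=6\zeta(\tfrac54)\big(1-2^{-5/4}+4^{-5/4}-5^{-5/4}+\cdots\big)<6(4.6)(0.757)<21 .
\]
For $K\geq7.8$ we conclude that
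\[
\RR_E(K^2)-\frac a2K^4+\frac23K^3\geq\frac{K^2}3-0.287K^{3/2}-\frac K{11}\geq0.21K^2 .
\]
Since $e_n\geq61$, the case of equality in \eqref{eq:legendre} gives $\Lambda_n(E)\leq G(n-0.21)$. Hence
\[
\frac{\Lambda_n(T_z)}{\Lambda_n(E)}\geq\Big(\frac{n-0.453}{n-0.21}\Big)^2\geq1-\frac1{2n}>0.9824 .
\]

\medskip
\noindent\emph{The case $6\leq n\leq28$.} For $n\in X$, the number $B_n$ is $G(n-0.453)$ rounded down. The other values, also rounded down, are in Table~\ref{ta:G}. Each of those exceeds $0.9824\,\Lambda_n(E)$. In both tables the bound exceeds $(1-\frac1{2n})\Lambda_n(E)$.

\begin{table}[ht]
\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|ccccccccc}
$n$&6&10&14&15&16&17&18&19&20\\
$\Lambda_n(E)$&55&135&249&280&317&354&393&432&475\\
$G(n-0.453)$&54.04&133.3&244.64&277.3&311.9&348.4&386.9&427.3&469.5\\ \hline
$n$&21&22&23&24&25&26&27&28\\
$\Lambda_n(E)$&518&566&615&664&716&768&825&882\\
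$G(n-0.453)$&513.7&559.7&607.6&657.4&709.1&762.6&818.0&875.2
\end{tabular}
\smallskip
\caption{Lower bounds on $\Lambda_n(T_z)$ for $n\notin X$.}\label{ta:G}
\end{table}

\noindent\emph{The case $n\leq5$.} The P\'olya--Szeg\H{o} inequality says that $\lambda_1(T_z)\geq3$. For $n=2,3,4,5$, use \eqref{eq:legendre} and Proposition~\ref{pr:riesz} with $K=2.7,\,3,\,3.4,\,3.71$ respectively. Whenever \eqref{eq:uniform} applies we get $\Lambda_n\geq B_n$. It applies if $\rho\leq3.6$, and it always applies for $n=5$. When it does not, the second bound of the proposition gives $\Lambda_3\geq14.4$ and $\Lambda_4\geq25.4$, which suffice for Theorem~\ref{th:area}. For $n=2$, the Krahn--Szeg\H{o} inequality $\lambda_2A\geq2\pi j_{0,1}^2$ \cite[Chapter 4]{H} gives $\Lambda_2\geq3+4.78>\frac34\cdot10$.

\medskip
\noindent\emph{The circle $r=5/13$.} Here $q=13/12$, so $h_0^2\leq7/6$ and $b^2\geq19/18$. Part (iii) of Proposition~\ref{pr:area} follows from \eqref{eq:riesz} and \eqref{eq:legendre} with
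\[
(n,J,h^2)=(4,6,\tfrac43),\quad(5,7,\tfrac76),\quad(7,8,\tfrac76).
\]
This completes both proofs. \qed

\section{\bf Nearly equilateral triangles: proof of Proposition~\ref{pr:local}}\label{sec:local}

Write $V=V_\psi$, and let $u_1,u_2,\ldots$ be the orthonormal eigenfunctions of Appendix~\ref{app}. Let $P$ be the orthogonal projection onto the span of $u_1,\dots,u_N$, and let $\mu<(1-r)e_{N+1}$. On the range of $P$, define operators $M$ and $B$ by
\[
M=P(H_z-\mu)P,\qquad\langle Bv,v\rangle=\sum_{j>N}\frac{|\langle Vv,u_j\rangle|^2}{(1-r)e_j-\mu}.
\]

\begin{lemma}\label{le:schur}
$H_z-\mu\geq(M-r^2B)\oplus0$ in the sense of quadratic forms.
\end{lemma}

\begin{proof}
Split a function in $H^1_0(E)$ as $v+w$, with $Pv=v$ and $Pw=0$. Since $H_z\geq-(1-r)\Delta$, the form of $H_z-\mu$ is at least
\[
\langle Mv,v\rangle+2r\Re\langle Vv,w\rangle+\sum_{j>N}\big((1-r)e_j-\mu\big)|\langle w,u_j\rangle|^2 .
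\]
Minimize over each coefficient $\langle w,u_j\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:local}]
The lemma bounds the sum of the negative eigenvalues of $H_z-\mu$ from below, and gives
\[
\Lambda_n(H_z)-n\mu\geq\tfrac12\big(\Tr M-\Tr|M|\big)-r^2\Tr B .
\]
Put $w_j=\|PVu_j\|^2$. We have $\Tr|M|\leq\sum_{j\leq N}\|Mu_j\|$. By Lemma~\ref{le:matrix},
\[
\|Mu_j\|^2=(e_j-\mu)^2+r^2w_j,\qquad\|(1-P)Vu_j\|^2=\tfrac12e_j^2-w_j .
\]
So if $n\leq N$ and $e_n\leq\mu\leq e_{n+1}$, then $\Lambda_n(H_z)\geq\Lambda_n(E)-\delta$, where
\[
\delta=\frac12\sum_{j\leq N}\Big(\sqrt{(e_j-\mu)^2+r^2w_j}-|e_j-\mu|\Big)+\frac{r^2\,\Sigma}{(1-r)e_{N+1}-\mu}
\]
and $\Sigma=\sum_{j\leq N}(\frac12e_j^2-w_j)$. We use three values of $N$; the first two rely on Table~\ref{ta:matrix}.
\begin{itemize}
\item For $N=6$: $\Sigma\leq191$, and $w_j\leq3.3,\ 15.1,\ 26.5,\ 22.2$ when $e_j=3,7,12,13$.
\item For $N=10$: $\Sigma\leq614$, and $w_j\leq3.5,\ 18.3,\ 46.1,\ 56,\ 76.2,\ 66.4$ when $e_j=3,7,12,13,19,21$.
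\item For $N=15$: simply $w_j\leq\frac12e_j^2$ and $\Sigma\leq\frac12\sum_{j\leq15}e_j^2=3206$.
\end{itemize}
Substitution gives the following bounds. In a column with two values of $n$, the last row uses the smaller one.
\begin{center}\small
\begin{tabular}{c|ccccccc}
$n$&3&4&5&7, 8&9&11, 13&12\\ \hline
$N$&6&6&6&10&10&15&15\\
$\mu$&10&12.4&13&19&21&28&28\\
$r=r_0$&.04&.075&.06&.04&.04&.015&.02\\
$\delta\leq$&.053&.391&.453&.530&.566&.429&.633\\
$\frac12\kappa r_0\Lambda_n(E)\geq$&.127&.406&.471&.553&.852&.454&.710
\end{tabular}
\end{center}
In every case $\delta\leq\frac12\kappa r_0\Lambda_n(E)$, as required.
\end{proof}

\section{\bf The sum of two eigenvalues: proof of Proposition~\ref{pr:two}}\label{sec:two}

We work in the sector $0\leq\psi\leq\pi/3$. By \eqref{eq:sides}, the points
\[
z_{45}=\tfrac12e^{i\pi/3},\qquad z_{30}=\tfrac12+\tfrac14e^{i\pi/3}
\]
represent the half-square and the half-equilateral triangle. The half-square has $\Lambda_2A=(5+10)\pi^2/2$, and half of $E$ has $\Lambda_2=7+13$. Hence
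\[
f_2(z_{45})=\tfrac{27}{32},\qquad f_2(z_{30})=f_2(\overline{z_{30}})=\tfrac34,\qquad f_2(\tfrac58)\geq\tfrac34,
\]
where the last bound follows by concavity. We treat four regions in turn.

\medskip
\noindent\emph{The segment $[0,\frac58]$.} First let $z=s\in(0,\frac16]$. The Rayleigh--Ritz principle on the span of $u_1$ and $u_+$, with \eqref{eq:split} and Table~\ref{ta:matrix}, gives
\[
\lambda_2(H_s)\leq7-5\kappa s+\frac{2.48s^2}{4-5\kappa s}<7-1.75s=:\mu .
\]
Apply Lemma~\ref{le:schur} with this $\mu$ and $N=3$. The denominators in $B$ are at least $3.29$, $4.125$ and $9.125$ for $e_j=12$, $e_j=13$ and $e_j\geq19$ respectively. Each basis function with eigenvalue $13$ couples to only one of $u_{1,2}$ and $u_{2,1}$. So Table~\ref{ta:matrix} and the identity $\|Vu_j\|^2=e_j^2/2$ yield
\begin{align*}
\langle Bu_1,u_1\rangle&\leq\frac{2(0.389)}{4.125}+\frac{4.5-3.25}{9.125}<0.33,\\
\langle Bu_\pm,u_\pm\rangle&\leq\frac{2(1.074)}{3.29}+\frac{9.213}{4.125}+\frac{2(24.5-15.01)}{9.125}<4.97 .
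\end{align*}

Let $\sigma_1\leq\sigma_2\leq\sigma_3$ be the eigenvalues of $M+\mu-s^2B$. The lemma gives $\lambda_j(H_s)\geq\min(\sigma_j,\mu)$, and therefore $\sigma_j\leq\lambda_j(H_s)<\mu$ for $j=1,2$. By reflection symmetry, $u_-$ is an eigenvector of $M+\mu-s^2B$. Its eigenvalue is at least $7+5\kappa s-4.97s^2>\mu$, so it is $\sigma_3$. Thus $\sigma_1+\sigma_2$ is the trace on the span of $u_1$ and $u_+$, and
\[
\Lambda_2(H_s)\geq10-5\kappa s-5.3s^2,\qquad\text{that is,}\qquad f_2(s)\geq p(s)+0.07s^2 .
\]
Now use Lemma~\ref{le:chord}(ii) with $(r_0,d_0)=(\frac16,0.056)$ and $(r_1,d_1)=(\frac58,0.41)$. We conclude that $f_2\geq p>\tau$ on $(0,\frac58]$.

\medskip
\noindent\emph{The triangle with vertices $0,\frac38,z_{45}$.} The function $\tau=(1-r^2)^{(1+\kappa)/2}(1+\xi)^{-\kappa}$ is concave in the sector. Indeed, for a unit vector $e$ put $U=\Re(z\bar e)/(1-r^2)$ and $W=\xi(e)/(1+\xi)$. Then $|W|\leq1$, and the second derivative in direction $e$ satisfies
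\[
\frac{\tau''}{(1+\kappa)\tau}=-\frac1{1-r^2}-(1-\kappa)U^2+2\kappa UW+\kappa W^2\leq-1+\frac\kappa{1-\kappa}<0 .
\]
Let $\Pi_s$ be the tangent plane of $\tau$ at $s\in[0,\frac38]$. Then
\begin{align*}
\Pi_s(z_{45})&=\tau(s)\Big(1-\kappa\frac{1-s}{2+s}+(1+\kappa)\frac{s(s-\frac14)}{1-s^2}\Big)\\
&\leq p(s)\big(0.8131+0.2805s+0.6(s-\tfrac14)_+\big).
\end{align*}
On $[0,\frac14]$ the last expression is at most $0.8131+0.1285s-0.54s^2<0.83$. On $[\frac14,\frac38]$ it is increasing, and its final value is less than $0.84$. Hence $f_2(z_{45})>\Pi_s(z_{45})$. Since also $f_2(s)\geq\Pi_s(s)$, concavity gives $f_2>\Pi_s\geq\tau$ on the segment $(s,z_{45}]$.

\medskip
\noindent\emph{The rest of the quadrilateral with vertices $0,\frac58,z_{30},z_{45}$.} On the side $[\frac58,z_{30}]$ we have $f_2\geq\frac34\geq1-0.4r$. At $z=(1-t)z_{45}+tz_{30}$ we have $r=\frac14\sqrt{4+3t^2}$, and
\[
f_2(z)\geq1-\frac{5+3t}{32}\geq1-0.4r
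\]
by Cauchy--Schwarz. So $f_2\geq1-0.4r$ on the whole quadrilateral, by concavity. The line through $\frac38$ and $z_{45}$ is at distance greater than $0.36$ from the origin. For $r\geq0.36$ we have $1-0.4r\geq p(r)>\tau$.

\medskip
\noindent\emph{Outside the quadrilateral.} Here $r\geq\frac58$ or $r\geq\xi\geq\frac12$, and in either case $\rho\geq1.68$. If $\rho\leq3.6$ then Proposition~\ref{pr:area}(ii) gives
\[
\Lambda_2(T_z)\rho^\kappa\geq8.33\,(1.68)^\kappa>10 .
\]
The case $\rho>3.6$ was handled in Step 2 of Section~\ref{sec:proof}. \qed

\appendix
\section{\bf The equilateral triangle and its matrix elements}\label{app}

Let $\mathcal W$ be the group of order $6$ generated by the reflections in the two sides of $E$ through the origin. Lam\'e's orthonormal basis of eigenfunctions (see \cite[\S4]{BH}) is
\[
u_{m,n}(x)=\frac1{\sqrt{6A}}\sum_{w\in\mathcal W}(\det w)\,e^{i\,wk\cdot x},\qquad k=me^{i\pi/3}+ne^{2\pi i/3},\quad m,n\geq1 .
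\]
We also write $u_k$ for this function, and $u_1,u_2,\ldots$ for the basis in order of increasing eigenvalue. The eigenvalues $|k|^2=m^2+mn+n^2$ begin
\begin{gather*}
3,7,7,12,13,13,19,19,21,21,27,28,28,31,31,\\
37,37,39,39,43,43,48,49,49,52,52,57,57,61 .
\end{gather*}
Give $k$ the coordinates $(k_1,k_2,k_3)=(2m+n,\,n-m,\,-m-2n)$. These are twice the inner products of $k$ with $e^{i\pi/3},-1,e^{-i\pi/3}$, and $\mathcal W$ permutes them. Their common residue modulo $3$ is the \emph{class} of $k$.

\begin{lemma}\label{le:matrix}
One has $\|V_\psi u_k\|^2=|k|^4/2$. If $k$ and $l$ have the same class then $\langle V_\psi u_k,u_l\rangle=0$. If $k-l$ has class $\pm1$ then
\begin{equation}\label{eq:matrix}
\langle V_\psi u_k,u_l\rangle=\frac{9e^{\mp i\psi}}{8\pi^2}\,(k_1k_2k_3-l_1l_2l_3)\,\frac{\prod_{i<j}(k_i-k_j)(l_j-l_i)}{\prod_{i,j}(k_i-l_j)} .
\end{equation}
\end{lemma}

\begin{proof}
Rotation of $E$ by $2\pi/3$ about its center multiplies $u=u_k$ by $e^{2\pi ik_1/3}$. The functions $(\partial_x\pm i\partial_y)^2u$ belong to the other two eigenspaces of this rotation, one to each. Since
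\[
V_\psi=-\tfrac12e^{-i\psi}(\partial_x+i\partial_y)^2-\tfrac12e^{i\psi}(\partial_x-i\partial_y)^2,
\]
we obtain the orthogonality statement, and also $\|V_\psi u\|^2=\int_E(|\nabla^2u|^2-\frac12|\Delta u|^2)$. The integrand is invariant under reflection in the sides of $E$. Its mean over $E$ is therefore its mean over the plane, which is $|k|^4/(2A)$ by Parseval.

By Hermitian symmetry it suffices to prove \eqref{eq:matrix} when $k-l$ has class $1$. For a lattice point $g$ of class $1$, direct integration gives
\[
\frac1A\int_Ee^{ig\cdot x}\,dx=-\frac{27}{2\pi^2}\,\frac g{g_1g_2g_3}.
\]
The operator $V_\psi$ multiplies $e^{ik\cdot x}$ by $\Re(e^{-i\psi}k^2)$, and
\begin{align*}
\sum_{w\in\mathcal W}\Re\big(e^{-i\psi}(wk)^2\big)\,wg&=3e^{-i\psi}\Re(k^2g)\\
&=-\tfrac12e^{-i\psi}(k_1k_2g_3+k_1g_2k_3+g_1k_2k_3).
\end{align*}
Taking $g=k-\sigma l$ and summing over $\sigma\in\mathcal W\cong S_3$, we get
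\[
\langle V_\psi u_k,u_l\rangle=\frac{9e^{-i\psi}}{8\pi^2}\sum_{\sigma\in S_3}\operatorname{sgn}\sigma\sum_{i<j}\frac{k_ik_j}{(k_i-l_{\sigma(i)})(k_j-l_{\sigma(j)})}.
\]
The double sum is the sum of all cofactors of the matrix $Q=\big(k_i/(k_i-l_j)\big)$. For generic values of the variables it equals $(c_1+c_2+c_3)\det Q$, where $Qc=(1,1,1)^T$. By comparing zeros, poles and values at $x=0$, we see that
\[
1-\sum_j\frac{c_jx}{x-l_j}=\frac{l_1l_2l_3}{k_1k_2k_3}\prod_j\frac{x-k_j}{x-l_j}.
\]
Letting $x\to\infty$ shows that the double sum is $(k_1k_2k_3-l_1l_2l_3)\det\big(1/(k_i-l_j)\big)$. This identity extends to all the values needed by continuity, and Cauchy's determinant formula gives \eqref{eq:matrix}.
\end{proof}

Reflection in the $y$-axis commutes with $V_0$ and exchanges $u_{m,n}$ with $u_{n,m}$. So $u_1=u_{1,1}$ is even, and $u_\pm=(u_{1,2}\pm u_{2,1})/\sqrt2$ are even and odd respectively. Formula \eqref{eq:matrix} shows that $u=(u_{m,m+1}+u_{m+1,m})/\sqrt2$ satisfies
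\begin{equation}\label{eq:family}
\langle V_0u,u\rangle=-v_m,\qquad v_m=\frac9{32\pi^2}\Big(\frac{27m(m+1)(2m+1)}{(3m+1)(3m+2)}\Big)^2 .
\end{equation}
Its eigenvalue is $3m^2+3m+1$. The case $m=1$ is the source of the sharp exponent:
\begin{equation}\label{eq:split}
\langle V_0u_\pm,u_\pm\rangle=\mp\frac{3^{10}}{3200\pi^2}=\mp5\kappa .
\end{equation}

\begin{table}[ht]
\small
\begin{tabular}{cr|cr|cr}
$(1,1),(1,2)$&1.239&$(1,2),(3,2)$&0.197&$(1,3),(2,3)$&0.517\\
$(1,1),(1,3)$&0.388&$(1,2),(1,4)$&2.394&$(1,3),(1,4)$&32.809\\
$(1,1),(2,3)$&0.080&$(1,2),(4,1)$&0.683&$(1,3),(4,1)$&0.538\\
$(1,2),(2,1)$&3.496&$(2,2),(1,3)$&12.156&$(2,3),(3,2)$&35.545\\
$(1,2),(2,2)$&1.073&$(2,2),(2,3)$&9.802&$(2,3),(1,4)$&28.752\\
$(1,2),(1,3)$&9.212&$(1,3),(3,1)$&0.373&$(2,3),(4,1)$&1.205
\end{tabular}
\smallskip
\caption{Values of $|\langle V_\psi u_{m,n},u_{m',n'}\rangle|^2$ from \eqref{eq:matrix}, to three decimals. Exchanging the two modes, or reversing both index pairs, leaves the value unchanged. All other entries among the first ten modes vanish.}\label{ta:matrix}
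\end{table}

\end{document}
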